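\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\makeatletter
\let\c@equation\c@subsubsection
\makeatother
\renewcommand{\theequation}{\thesubsubsection}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\newtheorem{exam}[subsubsection]{Example}
\newtheorem{notat}[subsubsection]{Notation}

\newcommand{\MS}{\mathbf{MS}}
\newcommand{\SH}{\mathbf{SH}}
\newcommand{\A}{\mathbf{A}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Gm}{\mathbf{G}_{\mathrm m}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sO}{\mathcal{O}}
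\newcommand{\Pinv}{[\sP^{-1}]}
\newcommand{\pinv}{[\tfrac1p]}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\KGL}{\mathrm{KGL}}
\newcommand{\KH}{\mathrm{KH}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\angles}[1]{\langle #1\rangle}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\colim}{colim}

\title{Topological invariance without $\A^1$-invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14F42; Secondary 14F30, 19E08}

\begin{document}

\begin{abstract}
We determine which morphisms of schemes induce an equivalence on non-$\A^1$-invariant motivic spectra once a set $\sP$ of primes is inverted: they are the universal homeomorphisms that are isomorphisms over $\Z\Pinv$.
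Thus in characteristic $p$ the category $\MS\pinv$ is unchanged by nilpotent thickenings and by perfection.
The theorem of Elmanto and Khan for $\SH$ follows, in a sharp form.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\parskip 0.15cm

\section{Introduction}

A universal homeomorphism $f:T\to S$ does not change the small \'etale topos \cite[Expos\'e VIII, Th\'eor\`eme 1.1]{SGA4}.
Elmanto and Khan \cite[Theorem 2.1.1]{EK} found the motivic counterpart: if every prime outside a set $\sP$ is invertible on $S$, then $f^*:\SH(S)\Pinv\to\SH(T)\Pinv$ is an equivalence.
Their proof depends on $\A^1$-invariance through the localization theorem, which gives both invariance under nil-immersions and a reduction to fields.

Crystalline cohomology and the K-theory of singular schemes are not $\A^1$-invariant.
They are represented in the larger category $\MS$ of Annala, Hoyois and Iwasa \cite{AI,AHI}.
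There localization and nil-invariance fail, and the affine line is not contractible even rationally (Remark~\ref{rem:A1}).
We show that topological invariance survives all the same, and we find its exact extent.
For any morphism $f$ and any set of primes $\sP$, the functor $f^*$ is an equivalence on $\MS\Pinv$ if and only if $f$ is a universal homeomorphism which is an isomorphism over $\Z\Pinv$ (Theorem~\ref{thm:main}).
Nothing is assumed about the residue characteristics.
Consequences include invariance under perfection (Corollary~\ref{cor:perf}), a necessary and sufficient version of the Elmanto--Khan theorem (Corollary~\ref{cor:SH}), and a motivic analogue of the Berthelot--Ogus isomorphism (Corollary~\ref{cor:BO}).

The theorem of \cite{EK} has been developed by Dahlhausen, Hekking and Wolters \cite{DHW} for perfect schemes, and by Garkusha \cite{Ga}, following Suslin \cite{Su}, for framed motives over a field. Both work $\A^1$-invariantly.
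For $\MS$, the closest result we know is due to Burghardt \cite{Bu}: if $\ell$ is invertible on $S$, then $E/\ell$ is $\A^1$-invariant for every $E\in\MS(S)$.
Together with \cite{EK}, this gives invariance for $\F_p$-schemes with finite coefficients prime to $p$, but it leaves the rational part open.
We use neither this result nor the six operations on $\MS$ constructed by Zhang \cite{Zh}.
For line bundles, universal homeomorphisms in mixed characteristic were studied by Witaszek \cite{Wi}.

As in \cite{EK}, the proof begins with transfers along monic polynomials.
We construct them by Voevodsky's framed correspondences and by a case of Tang's Gysin map \cite{Ta}.
Two further arguments take the place of localization.
For a square-zero thickening killed by $p$, the transfers show that infinitesimally close maps agree on cohomology groups, and a Postnikov argument makes this coherent.
A general universal homeomorphism is then split, up to such thickenings, by a finite flat cover followed by a derived blowup.

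\subsection{Conventions}

\subsubsection{}\label{sss:schemes}
Schemes are derived, quasi-compact and quasi-separated. Rings are animated, and fibre products and zero loci are derived.
Topological notions refer to the classical truncation.
Given a set of primes $\sP$, we put $\Lambda=\Z\Pinv$ and $R_\Lambda=R\otimes\Lambda$.

A smooth affine scheme is \emph{standard} if it is \'etale over an affine space.
Every smooth affine scheme is a retract of a standard one \cite[Tag 07CH]{Stacks}.
This carries over to derived bases, since truncation is an equivalence on homotopy categories of smooth affine schemes.

\subsubsection{}\label{sss:MS}
The $\infty$-category $\MS(S)$ is obtained by inverting $\T=\P^1/\infty$ in Nisnevich sheaves of spectra on $\Sm_S$ that take blowup squares with smooth centre to cartesian squares.
It is enough to impose this for the blowups of $\A^n_X$ in the zero section \cite[Proposition 2.2]{AHI}.
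Its objects are symmetric $\T$-spectra $(E_n)_{n\ge0}$ of such sheaves whose adjoint bonding maps are equivalences \cite[\S1]{AI}.
We write $M(X)$ for the compact object attached to $X\in\Sm_S$, and $M(X,Y)=\cofib(M(Y)\to M(X))$.
Mapping spectra are denoted $\map$, and $E(X)=\map(M(X),E)$.
Algebraic K-theory is represented by $\KGL\in\MS(S)$, compatibly with pullback \cite{AI}.
The category $\SH(S)$ is the localization of $\MS(S)$ at the tensor ideal generated by $M(\A^1,0)$, and depends only on the classical truncation of $S$ \cite{Kh}.

\subsubsection{}
A unit $a$ on $S$ acts on $\T$ and so defines an endomorphism $\angles a$ of $\1$. Put $d_\epsilon=\sum_{i=0}^{d-1}\angles{(-1)^i}$.
We use three facts about $\MS(S)$.
\begin{enumerate}
\item[(A)] Every section of a line bundle, regarded as a section of its projective completion, is homotopic to the zero section, compatibly with base change \cite[Theorem 4.1]{AHI}.
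\item[(B)] The map $M(\P^1-0)\to M(\P^1)$ is $\Gm$-equivariantly homotopic to the constant map at $\infty$. Hence the collapse $c:\T\to\T':=M(\P^1,\P^1-0)\simeq M(\A^1,\Gm)$ has a $\Gm$-equivariant retraction $r$. Also $M(\Gm)\to M(\A^1)$ has a section. See \cite[Construction 2.2]{Ho2}.
\item[(C)] For units $a,b$ we have $\angles{ab}=\angles a\angles b$ and $\angles{a^2}=1$. If $a+b$ is a unit, then $\angles a+\angles b=\angles{a+b}+\angles{(a+b)ab}$ \cite[Theorem 1.2]{Ho2}.
\end{enumerate}

\section{Topological invariance}

\subsection{Main result and corollaries}

Call a morphism a \emph{$\sP$-isogeny} if it is a universal homeomorphism and becomes an isomorphism after base change to $\Spec\Lambda$.
We say \emph{$p$-isogeny} when $\sP=\{p\}$.

\begin{thm}\label{thm:main}
Let $f:T\to S$ be a morphism of schemes and $\sP$ a set of primes. The following are equivalent:
\begin{enumerate}
\item[(i)] $f^*:\MS(S)\Pinv\to\MS(T)\Pinv$ is an equivalence;
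\item[(ii)] $f$ is affine and this functor is fully faithful;
\item[(iii)] $f$ is a $\sP$-isogeny.
\end{enumerate}
\end{thm}

If $p$ is nilpotent on $S$, then $S\pinv$ is empty, so we obtain:

\begin{cor}\label{cor:perf}
If $p$ is nilpotent on $S$, then every universal homeomorphism $T\to S$ induces an equivalence $\MS(S)\pinv\simeq\MS(T)\pinv$.
This applies to $S_\red\to S$ and, for an $\F_p$-scheme $S$, to the Frobenius and to $S_\perf\to S$.
\end{cor}

At the two extremes of $\sP$, the theorem reads as follows.

\begin{cor}
The functor $f^*:\MS(S)\to\MS(T)$ is an equivalence only if $f$ is an isomorphism.
It is a rational equivalence if and only if $f$ is a universal homeomorphism and $f_\Q$ is an isomorphism.
\end{cor}

\begin{exam}
The inclusion $\Z[t^p]+p\Z[t]\subset\Z[t]$ is a $p$-isogeny in mixed characteristic. It is not flat, and it induces a nontrivial extension of residue fields.
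\end{exam}

We prove (iii)$\Rightarrow$(i) in \S\S\ref{ss:transfers}--\ref{ss:sufficiency}, and (i)$\Rightarrow$(ii)$\Rightarrow$(iii) in \S\ref{ss:necessity}.

\subsection{Transfers}\label{ss:transfers}

Let $U\in\Sm_S$ and let $Z\subset\A^1_U$ be finite over $U$.
Let $V\to\A^1_U$ be an \'etale neighbourhood of $Z$, and $\varphi$ a function on $V$ with vanishing set $Z$.
Define $\tau(V,\varphi):M(U)\to M(V)$ by cancelling $\T$ in the composite
\begin{align*}
M(U)\otimes\T&\to M(\P^1_U,\P^1_U-Z)\simeq M(V,V-Z)\\
&\xrightarrow{(\id,\varphi)}M(V)\otimes\T'\xrightarrow{\ r\ }M(V)\otimes\T .
\end{align*}
This is natural in $(U,V,\varphi)$ and additive for disjoint decompositions of $Z$.
A monic polynomial $\varphi$ of positive degree over $S$ is a pointed endomorphism of $\P^1$, so it defines $[\varphi]:\1\to\1$.
Since $rc\simeq\id$, the map $[\varphi]$ is the composite of $\tau(V,\varphi)$ with $M(V)\to\1$, for any neighbourhood $V$ of its zeros.

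The next result replaces the computation of \cite[Proposition B.1.4]{EHKSY1} used in \cite{EK}.
Instead of $\A^1$-homotopies we rescale by a square, a device that also appears in \cite[\S4]{Log}.

\begin{prop}\label{prop:degree}
Let $d\ge1$.
\begin{enumerate}
\item[(i)] If $\varphi$ is monic of degree $d$, then $[\varphi]=d_\epsilon$.
\item[(ii)] Let $y\in\sO(U)$, let $V$ be an \'etale neighbourhood of the graph of $y$, and let $s:U\to V$ be the resulting section. Then $\tau(V,(t-y)^d)\simeq d_\epsilon\cdot s$, naturally in $(U,y,V)$.
\end{enumerate}
\end{prop}

\begin{proof}
By (B), a family of morphisms $M(\A^1)\otimes E\to E'$ is determined up to homotopy by its restriction to $\Gm$. The same holds for morphisms of diagrams in $\MS(S)$.
In particular, a family that is constant over $\Gm$ has homotopic members at $\lambda=0$ and $\lambda=1$.

First take the family $[\lambda^{2d}\varphi(t/\lambda^2)]$.
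Over $\Gm$ it equals $\angles{\lambda^{2d}}[\varphi]\angles{\lambda^{-2}}$, which is $[\varphi]$ by (C). Hence $[\varphi]=[t^d]$.

Next let $(U,y,V)$ be as in (ii), and let $h$ be a unit on $V$. Assume that $h=1$ or $U=S$. We claim that
\begin{equation}\label{eq:local}
\tau(V,(t-y)^dh)\simeq\angles{s^*h}[t^d]\cdot s,
\end{equation}
naturally in $(U,y,V)$ when $h=1$.
The first step, applied over $\A^1_S$, shows that the universal translation of $\T$ is homotopic to the identity. So we may assume $y=0$.
Let $V'\to\A^1_{U\times\A^1}$ be the pullback of $V$ along $(\lambda,t)\mapsto\lambda^2t$, with projection $m:V'\to V$. Consider the family
\[
m\circ\tau(V',t^d\,m^*h):M(\A^1)\otimes M(U)\to M(V).
\]
Its members at $\lambda=1$ and $\lambda=0$ are the two sides of \eqref{eq:local}.
Over $\Gm$, the coordinate $t'=\lambda^2t$ identifies $V'$ with $V\times\Gm$ and the function with $\lambda^{-2d}t'^dh$.
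Thus the family differs from a constant one by the action of $\lambda^2$ on $\T$ and of $\lambda^{-2d}$ on $\T'$.
As $r$ is equivariant, these contribute the scalars $\angles{\lambda^2}$ and $\angles{\lambda^{-2d}}$.
Both are trivial by (C), through homotopies that do not depend on $(U,V)$. This proves the claim.

Finally, additivity and \eqref{eq:local} give $[t^{d+1}]=[t^d(t-1)]=\angles{-1}[t^d]+1$.
So $[t^d]=d_\epsilon$, and both statements follow.
\end{proof}

In particular $(p^n)_\epsilon=(p_\epsilon)^n$.
Write $\MS(S)[\frac12]=\MS(S)^+\times\MS(S)^-$ for the decomposition on whose factors $\angles{-1}=\pm1$.

\begin{lem}\label{lem:units}
For odd $p$, the endomorphism $p_\epsilon$ is invertible on $\MS(S)\pinv$.
The endomorphism $2_\epsilon$ is invertible on $\MS(S)^+$, and restriction $\MS(S)^-\to\MS(S[\frac12])^-$ is an equivalence.
\end{lem}

\begin{proof}
For odd $p$ we have $p_\epsilon\cdot(\frac{p+1}2-\frac{p-1}2\angles{-1})=p$. On $\MS(S)^+$ we have $2_\epsilon=2$.

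For the last statement we use roots of unity; compare \cite{Ho2} and \cite[\S2.1]{Bu}.
Let $\zeta$ be a primitive seventh root of unity and $R'=\Z[\zeta,\frac17]$.
The sums $a_k=\zeta+\dots+\zeta^k$ for $1\le k\le6$ are units, $a_6=-1$, and each $\zeta^k$ is a square.
If $\angles{a_k}=1$ and $k<6$, then (C) gives $2=2\angles{a_{k+1}}$.
By induction $\angles{-1}=1$ once $2$ is inverted, so $\1^-=0$ over $R'$.

Put $\theta=\zeta+\zeta^2+\zeta^4$ and $R=\Z[\theta,\frac17]$. Then $\theta^2+\theta+2=0$, and $R'=R[t]/\varphi$ is \'etale over $R$, with $\varphi$ a monic cubic.
The scheme $V=\A^1_{R'}-\{\zeta^2,\zeta^4\}$ is an \'etale neighbourhood of the zeros of $\varphi$ in $\A^1_R$.
Hence $3_\epsilon$ factors through $M(V)$, whose minus part vanishes.
As $3_\epsilon=1$ on the minus part, $\1^-=0$ over $R$.

Now $S'=\Spec R[\frac1{\theta+1}]$ is an \'etale neighbourhood of $\Spec\F_2$ in $\Spec\Z$.
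So $M(\Spec\Z,\Spec\Z[\frac12])^-\simeq M(S',S'[\frac12])^-=0$.
For $j:S[\frac12]\to S$, this says that $j_\sharp j^*\simeq\id$ on $\MS(S)^-$. Since $j_\sharp$ is fully faithful, we are done.
\end{proof}

The following is a case of the Gysin map of Tang \cite{Ta}. We include a direct proof, built from the same ingredients.

\begin{prop}\label{prop:gysin}
Let $U\in\Sm_S$, and let $w:U\to\P^1$ be a morphism whose fibre $w^{-1}(0)$ is smooth over $S$.
Then $(\id,w):M(U)\to M(U)\otimes\T$ lifts to $M(w^{-1}(0))\otimes\T$, naturally with respect to all morphisms over $\P^1$ between such pairs.
\end{prop}

\begin{proof}
Write $w=w_1/w_0$, where $w_0,w_1$ are the coordinates of $\P^1$.
Let $Q\to\P^1$ be the projective completion of $\sO(1)$, with fibre coordinate $\nu$.
Let $\tilde Q$ be its blowup in $o=\{w_1=\nu=0\}$, with exceptional divisor $\tilde o$.
The rational function $w_1/\nu$ is a morphism $\rho:\tilde Q\to\P^1$.
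After base change to $U$, the centre $o_U\simeq w^{-1}(0)$ is smooth, so blowup excision gives a map
\[
M(Q_U)\to M(Q_U,o_U)\simeq M(\tilde Q_U,\tilde o_U)\xrightarrow{(\mathrm{pr},\rho)}M(U,w^{-1}(0))\otimes\T .
\]
The sections $\nu=w_0$ and $\nu=0$ of $Q$ lift to $\tilde Q$, and along them $\rho$ equals $w$ and $\infty$ respectively.
They are homotopic by (A).
Hence $M(U)\to M(U,w^{-1}(0))\otimes\T$ is null.
All the data are pulled back from $\P^1$, so the nullhomotopy is natural.
\end{proof}

\subsection{Extension to singular algebras}

Let $A$ be a ring. Call a functor from $A$-algebras to spectra \emph{lisse} if it is left Kan extended from smooth $A$-algebras.
Such functors are generated under colimits and shifts by the $\Sigma^\infty_+Y$ with $Y$ smooth and affine.
They preserve filtered colimits, and their restrictions to $R$-algebras are lisse over $R$.
A morphism out of a lisse functor is the same as a morphism between the restrictions to smooth algebras.
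We write $LG$ for the lisse extension of a presheaf $G$; in particular we have $LE$ for $E\in\MS(A)$. No sheafification is performed.

For monic $\varphi\in R[t]$, let $R[t]^h_\varphi$ be the henselization along $\varphi$.

\begin{lem}\label{lem:lisse}
\begin{enumerate}
\item[(i)] If $A\to B$ is integral on $\pi_0$ and $G$ is lisse over $B$, then $G(-\otimes_AB)$ is lisse over $A$.
\item[(ii)] If $\varphi\in A[t]$ is monic and $G$ is lisse over $A$, then so is $R\mapsto G(R[t]^h_\varphi)$.
\end{enumerate}
\end{lem}

\begin{proof}
We use Mathew's criterion \cite[Proposition A.0.1]{EHKSY3}.
It says that a functor from $A$-algebras to spaces is left Kan extended from smooth algebras if it preserves filtered colimits, takes henselian surjections to $\pi_0$-surjections, and preserves fibre products of two henselian surjections.
Smooth affine schemes $Y$ have these properties.
We may assume $G=\Sigma^\infty_+Y$, so it suffices to show that $\Phi(R)=R\otimes_AB$ and $\Phi(R)=R[t]^h_\varphi$ preserve filtered colimits, henselian surjections, and their fibre products.

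The first is clear. The second holds because henselian pairs are stable under integral extensions \cite[Tag 09XK]{Stacks}.
In case (ii) one applies this to $R[t]/\varphi$ and uses that $R[t]^h_\varphi$ is henselian along $\varphi$.
The third holds because $\Phi(R')\simeq\Phi(R)\otimes_RR'$ whenever $R\to R'$ is surjective on $\pi_0$.
\end{proof}

\begin{prop}\label{prop:extend}
Let $E\in\MS(A)$ and $d\ge1$.
\begin{enumerate}
\item[(i)] There are maps $\tau_\varphi:LE(R[t]^h_\varphi)\to LE(R)$, natural in the $A$-algebra $R$ and the monic polynomial $\varphi\in R[t]$ of degree $d$. For $\varphi=(t-y)^d$, the map $\tau_\varphi$ is $d_\epsilon$ times evaluation at $t=y$.
\item[(ii)] If $d_\epsilon$ is invertible on $E$ and $\varphi\in A[t]$ is monic of degree $d$, then $LE\to LE(-\otimes_AA[t]/\varphi)$ has a retraction.
\end{enumerate}
\end{prop}

\begin{proof}
Let $H=\A^d_A$ parametrize monic polynomials of degree $d$.

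(i) If $R$ is smooth over $A$, then $LE(R[t]^h_\varphi)=\colim_VE(V)$, and we take the map induced by the $\tau(V,\varphi)$.
By Lemma~\ref{lem:lisse}(ii), the source is left Kan extended from smooth algebras over $H$, and so also from the larger category of those that are smooth over $A$.
The map therefore extends to all $(R,\varphi)$.
The formula compares two morphisms out of a lisse functor over $A[y]$, so it follows from Proposition~\ref{prop:degree}(ii).

(ii) The zero locus $Z\subset\P^1_H$ of the universal polynomial is isomorphic to $\A^d_A$.
For $U$ smooth over $H$, Proposition~\ref{prop:gysin} with $w=\varphi$ gives natural maps
\[
M(U)\otimes\T\to M(\P^1_U)\to M(Z_U)\otimes\T\to M(U)\otimes\T,
\]
the first being the inclusion of the fibre of $M(\P^1_U)\to M(U)$.
The composite is $[\varphi]=d_\epsilon$.
So $E(U)\to E(Z_U)$ has a natural retraction.
It extends to all algebras over $H$ by Lemma~\ref{lem:lisse}(i), and we restrict it along the $A$-point $\varphi$ of $H$.
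\end{proof}

\subsection{Nilpotent thickenings}

\begin{lem}\label{lem:trunc}
Let $G$ be a lisse functor on which the primes in $\sP$ are invertible.
Then $G$ inverts every map $R\to R'$ such that $\pi_0R\simeq\pi_0R'$ and $R_\Lambda\simeq R'_\Lambda$.
\end{lem}

\begin{proof}
We may assume $G=(\Sigma^\infty_+Y)\Pinv$ with $Y$ \'etale over $\A^n$.
The fibres of $Y(R)$ over the set $Y(\pi_0R)$ are torsors under $\Omega^\infty\tau_{\ge1}R^n$.
So $Y(R)\to Y(R')$ is bijective on components, and on each component it is a map of simple spaces inducing isomorphisms on $\pi_*\otimes\Lambda$.
It is therefore a $\Lambda$-homology equivalence.
\end{proof}

\begin{notat}\label{not:C}
For a discrete ring $C$ with $C_\Lambda=\pi_0R_\Lambda$, put $R\{C\}=R_\Lambda\times_{\pi_0R_\Lambda}C$.
Then $\pi_0R\{C\}=C$ and $R\{C\}_\Lambda=R_\Lambda$.
The construction preserves filtered colimits in $C$, and $R\{C\}\to R\{C'\}$ has the same cofibre as $C\to C'$.

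For a fixed prime $p$, let $\overline R$ be the quotient of $\pi_0R$ by the ideal of nilpotent elements killed by a power of $p$.
This commutes with localization.
A $p$-power torsion element that is nilpotent modulo $p$ is nilpotent. Hence
\begin{equation}\label{eq:bar}
\overline R\subset\pi_0R\pinv\times(\pi_0R/p)_\red .
\end{equation}
Note also that a nonzero ideal consisting of nilpotent $p$-power torsion elements contains some $i\ne0$ with $i^2=pi=0$.
Indeed, for $j\neq0$ in the ideal, take a nonzero $p^aj^b$ with $b\ge1$ and $a+b$ maximal.
\end{notat}

\begin{prop}\label{prop:nil}
Suppose that $p$ and $p_\epsilon$ are invertible on $E\in\MS(A)$.
Then $LE$ inverts every map of $A$-algebras $R\to R'$ such that $R\pinv\simeq R'\pinv$ and $\overline R\simeq\overline{R'}$.
\end{prop}

\begin{proof}
Take $\sP=\{p\}$. The hypothesis says that $R\{\overline R\}\simeq R'\{\overline{R'}\}$.
So it suffices to show that $LE$ inverts $R\to R\{\pi_0R\}\to R\{\overline R\}$ for every $R$.
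Lemma~\ref{lem:trunc} applies to the first map.
By Notation~\ref{not:C}, the second is a transfinite composite of maps $R\to R_0$ of the following kind: $R\pinv\simeq R_0\pinv$ and $\pi_0R_0=\pi_0R/(i)$, where $i^2=pi=0$.
Fix such a map.

\emph{Step 1. Two maps $g,g':X\to Y$ of smooth affine $R$-schemes that agree modulo $i$ induce the same map on $\pi_*LE$.}

By \S\ref{sss:schemes} we may assume that $Y$ is \'etale over $\A^n_R$.
A map to $Y$ agreeing with $g$ modulo $i$ is determined up to homotopy by its $n$ coordinates, and these may be changed freely by multiples of $i$.
Changing them one at a time, we may assume that $g$ and $g'$ differ in a single coordinate.
They then factor through sections $s,s'$ of $Y'=X\times_{\A^{n-1}}Y$ over $X$.
The scheme $Y'$ is \'etale over $\A^1_X$, and the coordinates $y,y'$ of the sections satisfy $y-y'\in(i)$.
Since $i^2=pi=0$, we have
\[
(t-y)^p=(t-y')^p=:\varphi
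\]
in $\pi_0\sO(X)[t]$.
The sections $s$ and $s'$ define the same lift to $Y'$ of the reduced zero locus of $\varphi$.
So they define the same map $\sO(Y')\to\sO(X)[t]^h_\varphi$, from which they are recovered by evaluating at $y$ and at $y'$.
For $\xi\in\pi_*LE(Y')$, Proposition~\ref{prop:extend}(i) now gives
\[
p_\epsilon\, s^*\xi=\tau_\varphi(\xi)=p_\epsilon\, s'^*\xi .
\]
As $p_\epsilon$ is invertible, Step 1 follows.

\emph{Step 2.}
For a presheaf $G$ of spectra on smooth affine $R$-schemes, put
\[
\delta(G)=\fib(LG(R)\to LG(R_0)).
\]
The functor $\delta$ preserves colimits and lowers connectivity by at most one.
Let $G$ be the restriction of $LE$; its lisse extension over $R$ is again $LE$.

Base change to $R_0$ is full and essentially surjective on homotopy categories of smooth affine schemes.
By Step 1, the Eilenberg--Mac Lane presheaf $\pi_nG$ is therefore of the form $G_0(-\otimes_RR_0)$, for a presheaf $G_0$ of $\Z\pinv$-modules over $R_0$.
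By Lemma~\ref{lem:lisse}(i), its lisse extension is $LG_0(-\otimes_RR_0)$. Thus
\[
\delta(\pi_nG)=\fib\bigl(LG_0(R_0)\to LG_0(R_0\otimes_RR_0)\bigr),
\]
which vanishes by Lemma~\ref{lem:trunc}.
It follows that $\delta(\tau_{\ge n}G)$ is independent of $n$. It is then arbitrarily connected, hence zero.
Since $G=\colim_n\tau_{\ge-n}G$, we get $\delta(G)=0$.
\end{proof}

\subsection{Monogenic extensions}

For a functor $G$ on $A$-algebras, put
\[
\Gamma G(R)=G(R[y])\times_{G(R[y^{\pm1}])}G(R[y^{-1}]),\qquad \Omega_{\T} G=\cofib(G\to\Gamma G).
\]
For $E\in\MS(A)$, the functor $\Omega_{\T} L(E\otimes\T)$ agrees with $E$ on smooth algebras. This determines a morphism
\[
\beta:LE\to\Omega_{\T} L(E\otimes\T),
\]
which need not be invertible on singular algebras.
We write $\map_R$ for mapping spectra between functors on $R$-algebras. Note the adjunction
\begin{equation}\label{eq:adj}
\map_R(F,G(-\otimes_RR'))\simeq\map_{R'}(F,G).
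\end{equation}

\begin{prop}\label{prop:blowup}
Let $E\in\MS(A)$, let $R$ be an $A$-algebra, and let $u,v\in\pi_0R$.
Let $D_R\subset\P^1_R$ be the zero locus of $uy_1-vy_0$.
Suppose that $F$ is lisse over $R$ and vanishes on all affine schemes over $D_R$ and over $\{u=0\}$.
Then
\[
\beta:\map_R(F,LE)\to\map_R(F,\Omega_{\T} L(E\otimes\T))
\]
is zero on homotopy groups.
\end{prop}

\begin{proof}
We work over $W=\Spec A[u,v]$, with $P=\P^1_W$, $y=y_1/y_0$ and $D=\{uy_1=vy_0\}\subset P$.
For $U$ smooth over $W$, put $\overline M(U)=M(U,U\cap\{u=0\})\in\MS(A)$.

\emph{Step 1.}
Let $\tilde P\subset P\times\P^1$ be the closure of the graph of $w=uy-v$. Its equation is
\[
w_1y_0=w_0(uy_1-vy_0).
\]
The locus $u=0$ in $\tilde P$ is the union of $D_1=\{u=0,\ y=\infty\}$ and $D_2=\{u=0,\ w=-v\}$.
The projection $b:\tilde P\to P$ is the blowup in $\{u=0,\ y=\infty\}$. Its exceptional divisor is $D_1$, and it maps $D_2$ isomorphically onto $\{u=0\}$.
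The projection $b':\tilde P\to\P^1_W$ given by $w$ is the blowup in $\{u=0,\ w=-v\}$, with the roles of $D_1$ and $D_2$ exchanged.

For $U$ smooth over $P$, pull back to $U$ the square formed by $D_1\cap D_2$, $D_1$, $D_2$ and $\tilde P$.
By blowup excision, $b$ identifies its total cofibre with $\overline M(U)$.
In the four corners, the fibres $w^{-1}(0)$ are identified by $b$ with
\[
\{u=v=y_0=0\},\qquad\{u=y_0=0\},\qquad\{u=v=0\},\qquad D .
\]
These are closed subschemes of $D$, smooth over $A$.
Let $C(U)$ be the total cofibre of their pullbacks to $U$.
Proposition~\ref{prop:gysin}, applied to the square, gives a natural factorization
\[
(\id,w):\overline M(U)\to C(U)\otimes\T\to\overline M(U)\otimes\T .
\]
For $U=\P^1_X$ with $X$ smooth over $W$, we claim that the composite
\begin{equation}\label{eq:auto}
\overline M(X)\otimes\T\to\overline M(\P^1_X)\xrightarrow{(\id,w)}\overline M(\P^1_X)\otimes\T\to\overline M(X)\otimes\T
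\end{equation}
is an equivalence.
Indeed, $b$ and $b'$ both identify the total cofibre with $\overline M(\P^1_X)$, compatibly with the projections to $\overline M(X)$.
The map \eqref{eq:auto} is the automorphism that $b'b^{-1}$ induces on the fibre of this projection.

\emph{Step 2.}
Put $N=\map(\overline M(-),E)$, $N'=\map(\overline M(-),E\otimes\T)$ and $J=\map(C(-),E)$.
Step 1 gives morphisms $N\to J\to N'$ of presheaves on $\Sm_P$.
Take their lisse extensions over the two standard charts of $P$ and over their intersection. These are compatible with restriction, so we may apply $\Gamma$.
We obtain morphisms of functors on algebras over $W$:
\[
LN\to\Gamma LN\to\Gamma LJ\to\Gamma LN'\to\Omega_{\T} LN' .
\]
On smooth algebras the composite is induced by \eqref{eq:auto}.
As $LN$ is lisse, the composite is therefore $\beta_N\circ\alpha$, where $\alpha$ is an automorphism of $LN$ and $\beta_N$ is defined like $\beta$.

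By Lemma~\ref{lem:lisse}(i), $\Gamma LJ$ is a finite limit of functors $LE(-\times_WZ)$ with $Z$ an affine scheme over $D$.
Hence $\map_R(F,\Gamma LJ)=0$ by \eqref{eq:adj}, and $\beta_N$ is zero on $\pi_*\map_R(F,LN)$.
The same lemma gives $LN=\fib(LE\to LE(-\times_W\{u=0\}))$, so $\map_R(F,LN)\simeq\map_R(F,LE)$.
Since $\beta_N$ is compatible with $\beta$, the result follows.
\end{proof}

\begin{prop}\label{prop:mono}
Let $A\to B$ be a $p$-isogeny. Suppose that $\pi_0B$ is generated over $\pi_0A$ by an element $x$ with $px=a$ for some $a\in\pi_0A$.
If $p$ and $p_\epsilon$ are invertible on $E\in\MS(A)$, then $LE\to LE(-\otimes_AB)$ is an equivalence.
\end{prop}

\begin{proof}
Let $F$ be the fibre of this map. It is lisse by Lemma~\ref{lem:lisse}(i).
Call an $A$-algebra $R'$ \emph{split} if there is an $A$-algebra map $\pi_0B\to\overline{R'}$.
In that case the surjection $\pi_0(R'\otimes_AB)\to\overline{R'}$ is bijective on spectra and invertible after inverting $p$.
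Its kernel thus consists of nilpotent $p$-power torsion elements, and $\overline{R'}\simeq\overline{R'\otimes_AB}$.
By Proposition~\ref{prop:nil}, $F$ vanishes on split algebras.

\emph{Step 1: a finite flat cover.}
The map $\pi_0A/p\to\pi_0B/p$ is a universal homeomorphism, so it is an isomorphism on perfections \cite[Lemma 3.8]{BS}.
Choose $q=p^n$ and $b\in\pi_0A$ with $x^q\equiv b\pmod p$, and put
\[
R=A[x_0,\varpi]/(x_0^q-b,\ \varpi^q-p),\qquad u=p\varpi,\qquad v=a-px_0 .
\]
In $\pi_0(R\otimes_AB)$ the element $(x-x_0)^q$ is divisible by $p=\varpi^q$.
Hence $v/u=(x-x_0)/\varpi\in\pi_0R\pinv$ is integral over $\pi_0R$. Let $\mu\in\pi_0R[y]$ be a monic polynomial with this root.

\emph{Step 2: affine schemes over $\{u=0\}$ and over $D_R$ are split.}
For any $R$-algebra $R'$ there is an $A$-algebra map
\[
\pi_0B\to\pi_0R'\pinv\times(\pi_0R'/p)_\red,\qquad x\mapsto(a/p,\ x_0).
\]
The second component comes from the isomorphism of perfections; it lands in the reduction because $x$ generates.
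In view of \eqref{eq:bar}, $R'$ is split if $(a/p,x_0)$ lies in $\overline{R'}$. This condition is Zariski-local on $\Spec R'$.

If $p$ is nilpotent in $R'$, the element is the image of $x_0$. This covers the case $u=0$.
The scheme $D_R$ is covered by two open subsets.
On $\{y\neq\infty\}$ we have $uy=v$, and the element is the image of $x_0+\varpi y$.
The second open subset is the locus where the homogenization of $\mu$ does not vanish.
It contains $\{y=\infty\}$ and misses $D_R\pinv=\{y=v/u\}$, so $p$ is nilpotent on it.

\emph{Step 3.}
Put $G=\Omega_{\T} L(E\otimes\T)$, and consider
\[
\map_A(F,LE)\xrightarrow{\beta}\map_A(F,G)\to\map_R(F,G).
\]
The first map is an equivalence, because $F$ is lisse and $\beta$ is invertible on smooth algebras.
The second has a retraction, by \eqref{eq:adj} and two applications of Proposition~\ref{prop:extend}(ii) to $E\otimes\T$.
But the composite factors through $\map_R(F,LE)$, so it is zero on homotopy groups by Step 2 and Proposition~\ref{prop:blowup}.
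Hence $\map_A(F,LE)=0$.

In particular $F\to LE$ is null, and $LE$ is a retract of $LE(-\otimes_AB)$.
The latter functor inverts every map $R'\to R'\otimes_AB$, since $R'\otimes_AB$ is split. Therefore so does $LE$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}: sufficiency}\label{ss:sufficiency}

We first pass from lisse extensions back to motivic spectra.

\begin{lem}\label{lem:descend}
Let $f:\Spec B\to\Spec A$ be a universal homeomorphism. Then $f_*:\MS(B)\to\MS(A)$ is conservative.
Let $E\in\MS(A)$, and suppose that $LE_n\to LE_n(-\otimes_AB)$ is an equivalence for all $n\ge0$.
Then $E\simeq f_*f^*E$, and $L(f^*E)$ is the restriction of $LE$ to $B$-algebras.
\end{lem}

\begin{proof}
For $X$ smooth and affine over $A$, base change identifies the small Nisnevich sites of $X$ and $X_B$, and it matches their affine objects.
Taking $X=\A^n_A$, we see that every standard smooth $B$-scheme is a base change from $A$.
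So $f_*$ is conservative on sheaves, and hence on motivic spectra.

Let $f^{-1}E_n$ be the pullback as a Nisnevich sheaf. It is the sheafification of the restriction of $LE_n$ to smooth $B$-algebras.
On the affine \'etale schemes over $X_B$, this presheaf agrees by hypothesis with $E_n$ on those over $X$, so it is already a sheaf there.
Thus $LE_n\to f^{-1}E_n$ is an equivalence on every $X_B$, and by \S\ref{sss:schemes} on every smooth affine $B$-scheme.
In particular $E_n\simeq f_*f^{-1}E_n$.

The conservative functor $f_*$ commutes with internal Homs out of objects defined over $A$.
Elementary blowup excision and invertibility of the bonding maps are expressed by such internal Homs.
So $(f^{-1}E_n)_n$ inherits both properties from $E$. It is therefore a motivic spectrum, and equals $f^*E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, \emph{(iii)$\Rightarrow$(i)}]
The functor $f_*$ commutes with restriction to open subschemes, so we may assume $S=\Spec A$ and $T=\Spec B$.
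Let $\MS'\subset\MS\Pinv$ consist of the objects on which $p_\epsilon$ is invertible for all $p\in\sP$.
It suffices to prove the equivalence for $\MS'$, for every $\sP$.
Indeed, by Lemma~\ref{lem:units} this is all of $\MS\Pinv$ if $2\notin\sP$, and is its plus part if $2\in\sP$.
In the latter case, the minus part is unchanged on replacing $f$ by the $(\sP-\{2\})$-isogeny $f[\frac12]$, to which the former case applies.

Call a universal homeomorphism $A\to B$ \emph{invisible} if $LE\simeq LE(-\otimes_AB)$ for all $E\in\MS'(A)$.
By Lemma~\ref{lem:descend}, it is enough to show that $\sP$-isogenies are invisible.
The same lemma shows that invisible maps are closed under composition.
They are closed under transfinite composition, because $LE$ preserves filtered colimits.

Using Notation~\ref{not:C}, consider
\[
A\to A\{\pi_0A\}\to A\{\pi_0B\}=B\{\pi_0B\}\leftarrow B .
\]
By Lemma~\ref{lem:trunc}, $LE$ inverts all base changes of the two outer maps. It remains to treat the middle one.
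We factor $\pi_0A\to\pi_0B$ as a transfinite composite of maps $C\to C'$, as follows.

If $C\to\pi_0B$ is not injective, its kernel is a nil ideal killed by tensoring with $\Lambda$.
It contains some $i\ne0$ with $i^2=pi=0$ for a prime $p\in\sP$, and we put $C'=C/(i)$.
Then $A\{C\}\to A\{C'\}$ is invisible by Proposition~\ref{prop:nil}.

If $C$ is a proper subring of $\pi_0B$, there are $x\notin C$ and $p\in\sP$ with $px\in C$, and we put $C'=C[x]$.
Then $A\{C\}\to A\{C'\}$ is a $p$-isogeny, and it is invisible by Proposition~\ref{prop:mono}.

The process ends at $\pi_0B$, which completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}: necessity}\label{ss:necessity}

\begin{proof}[Proof of Theorem~\ref{thm:main}, \emph{(ii)$\Rightarrow$(iii)}]
For an open immersion $j$, the functor $j_\sharp$ is fully faithful and commutes with $f^*$. So we may assume that $f$ is given by a ring map $A\to B$.
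Put $\Pi(A)=\map_{\MS(A)}(\1,M(\A^1))$.
Since $\1$ is compact, $\pi_*\Pi(A)\otimes\Lambda\simeq\pi_*\Pi(B)\otimes\Lambda$.

There is a map of spaces $\A^1(A)\to\Omega^\infty\Pi(A)$, written $a\mapsto[a]$.
Let $A_m=A[t]/t^m$. The unit $1-yt\in A_m[y]$ defines a map $M(\A^1)\to\Sigma^{-1}\KGL$ over $A_m$.
Composing with it and with the determinant, we get homomorphisms
\[
\chi_m:\pi_n\Pi(A)\to \mathrm K_{n+1}(A_m)\to\pi_n\GL_1(A_m)\qquad(n\ge0),
\]
natural in $A$. They come from a map of spaces that sends $[a]$ to $1-at$.
For $n\ge1$ we have $\pi_n\GL_1(A_2)=\pi_nA\oplus\pi_nA\cdot t$, so $\chi_2$ exhibits $\pi_nA$ as a natural retract of $\pi_n\Pi(A)$.
Hence $\pi_nA_\Lambda\simeq\pi_nB_\Lambda$ for $n\ge1$.

Below, $N$ denotes a suitable product of primes in $\sP$.
If $a\in\pi_0A$ maps to zero in $B$, then $N([a]-[0])=0$ for some $N$.
Applying $\chi_{N+1}$ gives $(1-at)^N=1$, so $Na=a^N=0$.
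If $b\in\pi_0B$, then some $N[b]$ comes from $\pi_0\Pi(A)$.
Applying $\chi_{N+1}$ shows that $(1-bt)^N$, and therefore $(t-b)^N$, has coefficients in the image of $\pi_0A$.
In particular $Nb$ lies in this image.

It follows that $\pi_0A_\Lambda\simeq\pi_0B_\Lambda$, and that $f$ is integral and surjective.
Two maps from $\pi_0B$ to a field that agree on $\pi_0A$ send $(t-b)^N$ to the same polynomial, so they agree on $b$.
Thus $f$ is also universally injective, and it is a $\sP$-isogeny.
\end{proof}

\begin{rem}\label{rem:A1}
For $A\neq0$ and $N\ge1$ we have $\chi_{N+1}(N([1]-[0]))=(1-t)^N\ne1$.
So $M(\A^1,0)$ is rationally nonzero, and $\MS(S)\Pinv$ differs from $\SH(S)\Pinv$ for every nonempty $S$ and every $\sP$.
\end{rem}

For the last implication we use localization and continuity for $\SH$ \cite[Appendix C]{Ho1}.
Observe that an equivalence on $\MS\Pinv$ induces one on $\SH\Pinv$, by \S\ref{sss:MS}.

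\begin{lem}\label{lem:fibres}
Suppose that $f^*:\SH(S)\Pinv\to\SH(T)\Pinv$ is an equivalence.
Then the same holds after base change to a closed subscheme of $S$, to a local scheme of such a subscheme, or to a point. Moreover, $f$ is a homeomorphism.
\end{lem}

\begin{proof}
We may assume that $S$ and $T$ are classical.
For a quasi-compact open $j:U\to S$, the category $\SH(U)$ is the tensor ideal generated by $j_\sharp\1$, and $\SH(S-U)$ is the quotient by this ideal.
Both constructions are preserved by $f^*$. The first claim follows by continuity.

For the second, take rational coefficients.
An endomorphism of $\1_S$ has a \emph{rank} at each point $s$, namely its image in $\KH_0(\kappa(s))_\Q=\Q$.
The rank is constant along specializations.
Indeed, by continuity it is enough to check this for noetherian $S$, and hence for discrete valuation rings, where $\KH_0=\Z$.

Let $X$ be the fibre of $f$ over a point $s$. It is nonempty, since $\SH(X)_\Q\ne0$.
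Let $j:U\to X$ be a quasi-compact open with complement $i$.
Compact objects of $\SH(X)_\Q\simeq\SH(\kappa(s))_\Q$ are dualizable \cite[Theorem 3.2.1]{EK}.
In particular $i_*\1$ is dualizable, and its dual is an $i_*\1$-module, so $\underline{\mathrm{Hom}}(i_*\1,j_\sharp\1)=(i_*\1)^\vee\otimes j_\sharp\1=0$.
Thus $\1\simeq j_\sharp\1\oplus i_*\1$, and some endomorphism of $\1_X$ has rank $1$ on $U$ and rank $0$ elsewhere.
It comes from $\kappa(s)$, so $U$ is empty or all of $X$. Hence $X$ is a point, and $f$ is bijective.

It remains to show that $f(Z)$ is closed when $Z\subset T$ is closed with quasi-compact complement, as every closed subset is an intersection of these.
Otherwise $\overline{f(Z)}\cap f(T-Z)$ is a nonempty pro-constructible set. It contains a point $s$ with no proper generization in it.
Base change to the local scheme of $\overline{f(Z)}$ at $s$.
Then $T$ is the disjoint union of two nonempty closed subsets, namely $Z$ and the point over $s$.
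The corresponding idempotent of $\1_T$ has nonconstant rank, so it cannot come from a local scheme. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, \emph{(i)$\Rightarrow$(ii)}]
By Lemma~\ref{lem:fibres}, $f$ is a homeomorphism. It is therefore affine \cite[Tag 04DE]{Stacks}.
\end{proof}

\section{Applications}

\subsection{The $\A^1$-invariant category}

Theorem~\ref{thm:main} yields the optimal hypothesis in the theorem of Elmanto and Khan.
Their statement is the case in which all positive residue characteristics of $S$ belong to $\sP$.

\begin{cor}\label{cor:SH}
Let $f:T\to S$ be a universal homeomorphism.
Then $f^*:\SH(S)\Pinv\to\SH(T)\Pinv$ is an equivalence if and only if $f$ induces an isomorphism of residue fields at every point whose residue characteristic is not in $\sP$.
\end{cor}

\begin{proof}
We may assume that $S$ and $T$ are classical.
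We recall why seminormalization $S^{\mathrm{sn}}\to S$ induces an equivalence on $\SH$.
Locally, it is the reduction followed by a transfinite composite of extensions $C\subset C[x]$ with $x^2,x^3\in C$ \cite[Tags 0CN6, 0EUK]{Stacks}.
Such an extension is an isomorphism away from $\{x^2=0\}$, and on the reduction of that locus.
So localization, proper base change and continuity apply.

If the condition on residue fields holds, then $T^{\mathrm{sn}}\to S^{\mathrm{sn}}$ is a $\sP$-isogeny.
By Theorem~\ref{thm:main} it induces an equivalence on $\MS\Pinv$, and hence on $\SH\Pinv$.

Conversely, let $k\subset k'$ be a residue field extension of $f$, of characteristic $\ell\notin\sP$. We may assume $\ell>0$.
By Lemma~\ref{lem:fibres} we have $\SH(k)\Pinv\simeq\SH(k')\Pinv$.
Evaluating $\KGL$ gives $k^\times\otimes\Lambda\simeq k'^\times\otimes\Lambda$.
As $k'^\times/k^\times$ is $\ell$-primary, $k=k'$.
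\end{proof}

\subsection{Cohomology}

For $E\in\MS(S)$ and any $S$-scheme $g:X\to S$, put $E(X)=\map(\1_X,g^*E)$. This agrees with the earlier notation when $X$ is smooth.

\begin{cor}
For every $E\in\MS(S)$, the functor $E(-)\Pinv$ inverts $\sP$-isogenies of $S$-schemes.
A $\sP$-isogeny $X\to Y$ of smooth $S$-schemes induces an equivalence $M(X)\Pinv\simeq M(Y)\Pinv$.
In characteristic $p$, this applies to the relative Frobenius $X\to X^{(p)}$ with $\sP=\{p\}$.
\end{cor}

\begin{proof}
The first claim follows from the full faithfulness in Theorem~\ref{thm:main} and the compactness of $\1$. The second follows by the Yoneda lemma.
\end{proof}

Berthelot and Ogus \cite{BO} showed that, up to isogeny, the de Rham cohomology of a smooth proper scheme over a ramified $p$-adic base depends only on the special fibre.
Over a base on which $p$ is nilpotent, the corresponding statement holds for motives, with no properness assumption and no divided powers.

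\begin{cor}\label{cor:BO}
Suppose that $p$ is nilpotent on $S$, and let $S_0\subset S$ be a closed subscheme with the same underlying space.
Then the functor $\Sm_S\to\MS(S)\pinv$, $X\mapsto M(X)\pinv$, factors canonically through $\Sm_{S_0}$.
In particular, for every $E\in\MS(S)$, the spectrum $E(X)\pinv$ depends only on $X\times_SS_0$, and is functorial in morphisms defined over $S_0$.
\end{cor}

\begin{proof}
Compose $M:\Sm_{S_0}\to\MS(S_0)\pinv$ with the inverse of the equivalence of Corollary~\ref{cor:perf}.
\end{proof}

\begin{thebibliography}{EHK$^+$21}
\small

\bibitem[AHI]{AHI} T.~Annala, M.~Hoyois and R.~Iwasa, \emph{Algebraic cobordism and a Conner--Floyd isomorphism for algebraic K-theory}, J. Amer. Math. Soc. \textbf{38} (2025); arXiv:2303.02051.

\bibitem[AI]{AI} T.~Annala and R.~Iwasa, \emph{Motivic spectra and universality of K-theory}, arXiv:2204.03434.

\bibitem[BO]{BO} P.~Berthelot and A.~Ogus, \emph{$F$-isocrystals and de Rham cohomology. I}, Invent. Math. \textbf{72} (1983).

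\bibitem[BS]{BS} B.~Bhatt and P.~Scholze, \emph{Projectivity of the Witt vector affine Grassmannian}, Invent. Math. \textbf{209} (2017).

\bibitem[Bu]{Bu} V.~Burghardt, \emph{Loyalty of the affine line in motivic homotopy theory}, arXiv:2610.11802.

\bibitem[DHW]{DHW} C.~Dahlhausen, J.~Hekking and S.~Wolters, \emph{Motivic homotopy theory for perfect schemes}, arXiv:2510.01390.

\bibitem[EHK$^+$20]{EHKSY3} E.~Elmanto, M.~Hoyois, A.~A.~Khan, V.~Sosnilo and M.~Yakerson, \emph{Modules over algebraic cobordism}, Forum Math. Pi \textbf{8} (2020).

\bibitem[EHK$^+$21]{EHKSY1} E.~Elmanto, M.~Hoyois, A.~A.~Khan, V.~Sosnilo and M.~Yakerson, \emph{Motivic infinite loop spaces}, Camb. J. Math. \textbf{9} (2021).

\bibitem[EK]{EK} E.~Elmanto and A.~A.~Khan, \emph{Perfection in motivic homotopy theory}, Proc. Lond. Math. Soc. \textbf{120} (2020); arXiv:1812.07506.

\bibitem[Ga]{Ga} G.~Garkusha, \emph{Frobenius and perfection in framed motives}, arXiv:2611.18212.

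\bibitem[Ho1]{Ho1} M.~Hoyois, \emph{A quadratic refinement of the Grothendieck--Lefschetz--Verdier trace formula}, Algebr. Geom. Topol. \textbf{14} (2014).

\bibitem[Ho2]{Ho2} M.~Hoyois, \emph{Remarks on the motivic sphere without $\A^1$-invariance}, arXiv:2410.16757.

\bibitem[Kh]{Kh} A.~A.~Khan, \emph{Motivic homotopy theory in derived algebraic geometry}, Ph.D. thesis, Universit\"at Duisburg-Essen, 2016.

\bibitem[Log]{Log} \emph{Motivic spectra are logarithmic}, preprint, arXiv:2612.15717.

\bibitem[SGA4]{SGA4} M.~Artin, A.~Grothendieck and J.-L.~Verdier, \emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas}, Lecture Notes in Math. 269, 270, 305, Springer, 1972--73.

\bibitem[Stacks]{Stacks} \emph{The Stacks project}, \url{https://stacks.math.columbia.edu}.

\bibitem[Su]{Su} A.~Suslin, \emph{Motivic complexes over nonperfect fields}, Ann. K-Theory \textbf{2} (2017).

\bibitem[Ta]{Ta} L.~Tang, \emph{The $\P^1$-motivic Gysin map}, arXiv:2604.24888.

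\bibitem[Wi]{Wi} J.~Witaszek, \emph{Keel's base point free theorem and quotients in mixed characteristic}, Ann. of Math. \textbf{195} (2022).

\bibitem[Zh]{Zh} R.~Zhang, \emph{Grothendieck's six-functor formalism for non-$\A^1$-invariant motivic theory}, arXiv:2612.38029.

\end{thebibliography}

\end{document}
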